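\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\sc An elementary diagonalization of the finite Hilbert transform\\
on two adjacent intervals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract.
Let $a_1<0<a_2$, and let $\CH_1:L^2(a_1,0)\to L^2(0,a_2)$ be the finite Hilbert
transform. Katsevich and Tovbis showed that the eigenfunction transforms $U_1,U_2$ of a
certain differential operator are unitary and turn $\CH_1$ into multiplication by an
exponentially decaying function $\sigma(\la)$. We give a short, self-contained proof of
this theorem, with exact formulas for $\sigma$ and for the spectral measures. After a
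change of variable, the differential operator acts on the powers $(1+t)^{-n-1}$ by a
two-term recurrence. This recurrence and Euler's product for $\cosh$ give the multiplier.
The same recurrence and the residue at one simple pole give the Plancherel formula. No
eigenfunction expansion theorem, WKB approximation or connection formula is used.

\medskip
\noindent{\bf Key words:} finite Hilbert transform, diagonalization, Mehler--Fock
transform, interior problem

\noindent{\bf AMS Subject Classifications:} 44A15, 47B35, 34L10.

\section{Introduction}

In tomography with truncated data one has to recover a function supported on one interval
from its Hilbert transform on another. The stability of the recovery is governed by the
spectrum of the corresponding finite Hilbert transform (FHT). For separated intervals
\cite{kt12} and for overlapping intervals \cite{ak14} there is a discrete singular value
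decomposition. Katsevich and Tovbis \cite{kt16} found that for adjacent intervals
$(a_1,0)$ and $(0,a_2)$ the spectrum is continuous. Their main result
\cite[Theorem 3.1]{kt16} says that the eigenfunction transforms $U_1,U_2$ of a commuting
differential operator $L$ are unitary, with spectral parameter $\la\ge(a_1^2+a_2^2)/8$,
and that $U_2\CH_1U_1^*$ is multiplication by a function $\sigma(\la)$. It also gives
$\sigma$ as $\la\to\infty$, with relative error $O(\epsilon^{1/2-\delta})$, where
$\epsilon=\la^{-1/2}$ and $\delta>0$ is small.

The proof in \cite{kt16} combines the Titchmarsh--Weyl theory for two singular endpoints
with matched WKB asymptotics. Bertola, Blackstone, Katsevich and Tovbis \cite{bbkt} later
obtained exact formulas, both from a Riemann--Hilbert problem and from the
Titchmarsh--Weyl theory with hypergeometric solutions. A shorter route can be assembled
from the literature. The Hilbert transform is M\"obius invariant (see \cite{bkt22}, and
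\cite{lps} for a recent application to adjacent intervals). Hence $\CH_1$ is equivalent to
Mehler's operator on a half-line, which is diagonalized by the Mehler--Fock transform
\cite{mehler,fock}. The difficulty then lies in Mehler's eigenfunction identity and in the
unitarity of that transform. Yafaev \cite[Section 3]{yafaev} derives both from a
commutation relation, the connection coefficients of the Legendre function, a Liouville
transformation, and the eigenfunction expansion of a singular Schr\"odinger operator. In
work on the equivalent problem for the Hilbert matrix, these two facts are quoted in
\cite{mv}, while \cite{ks} relies on the known orthogonality measure of the continuous
dual Hahn polynomials.

Here we make the same reduction and then obtain both facts from one two-term recurrence.
The remaining tools are the Frobenius method, the products of Euler and Wallis, the
Weierstrass approximation theorem, uniqueness for the Fourier transform, and the residue
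theorem. The resulting formulas are known, and our contribution is the proof. The closest
idea is due to Koornwinder \cite{koorn}. He applied the Plancherel theorem for the Jacobi
transform to powers of $1+t$ times Jacobi polynomials, and deduced the de Branges--Wilson
integral and the orthogonality of the Wilson polynomials; see also
\cite[Section 2.3]{neretin}. We argue in the opposite direction, and the recurrence leaves
only an elementary case of that integral to be evaluated. Checking a Plancherel formula on
an explicit total family is itself an old device, familiar from Wiener's treatment of the
Fourier transform \cite{wiener}.

The exact multiplier is $\sigma=(a_2/a_1)/\cosh\pi\mu$, with $\mu$ as in \eqref{mu} below.
The arXiv version of \cite{kt16} prints the constant as $a_2^3/a_1$. This is an arithmetic
slip, which we locate in Remark~\ref{rem-const}.

Section~\ref{sec-L} contains the definitions and the change of variable. The theorem is
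proved in Section~\ref{sec-gen} and specialized to symmetric intervals in
Section~\ref{sec-sym}. In Section~\ref{sec-spec} we read off the spectrum of $L$ and check
that our measures are those of \cite{kt16}. The one definite integral that we need is
computed in Section~\ref{sec-int}.

\section{The differential operator $L$ and reduction to a half-line}\label{sec-L}

\subsection{Definitions}

Let $I_1=(a_1,0)$ and $I_2=(0,a_2)$. As in \cite{kt16}, put
\[
(\CH_1f)(y)=\frac1\pi\int_{I_1}\frac{f(x)}{x-y}\,dx,\quad y\in I_2,
\]
\[
Lf=(Pf')'+Qf,\quad P=(x-a_1)x^2(x-a_2),\quad Q=2\Big(x-\frac{a_1+a_2}4\Big)^2 .
\]
The point $a_j$ is a regular singular point of $Lf=\la f$ with exponents $0,0$. So there
is exactly one solution $\phi_j(x,\la)$ on $I_j$ that is bounded near $a_j$ and has
$\phi_j(a_j,\la)=1$. For continuous $f$ with compact support in $I_j$ define
\begin{equation}\label{U}
(U_jf)(\la)=\int_{I_j}\phi_j(x,\la)f(x)\,dx,\quad j=1,2 .
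\end{equation}
We parametrize $J=[(a_1^2+a_2^2)/8,\infty)$ by $\mu\ge0$:
\begin{equation}\label{mu}
\la=\frac{a_1^2+a_2^2}8+|a_1a_2|\mu^2=\frac{(a_1+a_2)^2}8+|a_1a_2|\,\omega,
\qquad \omega:=\mu^2+\frac14 .
\end{equation}

\subsection{Change of variable}

Set
\[
b=\frac{|a_1a_2|}{a_2-a_1},\qquad
t_j(x)=b\Big(\frac1{|x|}-\frac1{|a_j|}\Big),\qquad
(T_jg)(x)=\frac{\sqrt b}{|x|}\,g(t_j(x)).
\]
The function $t_j$ maps $I_j$ onto $(0,\infty)$, and $|t_j'|=b/x^2$. Thus
$T_j:L^2(0,\infty)\to L^2(I_j)$ is unitary. On the half-line introduce the operators
\[
(Kg)(t)=\frac1\pi\int_0^\infty\frac{g(s)}{1+s+t}\,ds,\qquad Ag=-\big(t(1+t)g'\big)'.
\]

\begin{lemma}\label{lem-red}
We have $\CH_1T_1=-T_2K$ and
$LT_j=T_j\big(\tfrac18(a_1+a_2)^2+|a_1a_2|A\big)$.
\end{lemma}

\begin{proof}
For $x\in I_1$ and $y\in I_2$ we have $1+t_1(x)+t_2(y)=b(y-x)/(|x|y)$. The substitution
$s=t_1(x)$ gives the first identity.

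For the second, let $w=1/x$ and $r=(1-a_1w)(1-a_2w)$. Since $P=w^{-4}r$ and
$\partial_x=-w^2\partial_w$,
\[
\big(P\,(wh)_x\big)_x=w\Big[(rh_w)_w+\Big(\frac{r_w}w-\frac{2r}{w^2}\Big)h\Big],
\qquad \frac{r_w}w-\frac{2r}{w^2}=\frac{(a_1+a_2)^2}8-Q .
\]
In the variable $t=t_j$ we have $r=a_1a_2\,t(1+t)/b^2$ and $\partial_w=\pm b\,\partial_t$.
Hence $(rh_w)_w=|a_1a_2|Ah$.
\end{proof}

\subsection{Basic facts about the equation $Ap=\omega p$}

Let $\mu>0$. Since $At^n=-n^2t^{n-1}-n(n+1)t^n$, a series $\sum c_n(-t)^n$ solves
$Ap=\omega p$ precisely when
\begin{equation}\label{rec}
(n+1)^2c_{n+1}-n(n+1)c_n=\omega c_n,\quad n\ge0 .
\end{equation}
Taking $c_0=1$, we get the solution
\begin{equation}\label{p}
p(t,\mu)=\sum_{n=0}^\infty c_n(\mu)(-t)^n,\quad |t|<1,\qquad
c_n(\mu)=\frac1{n!^2}\prod_{k=0}^{n-1}\Big(\mu^2+\big(k+\tfrac12\big)^2\Big).
\end{equation}
The equation has no singular points on $(0,\infty)$. Hence $p$ continues analytically
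along this ray, is real, and is jointly continuous in $(t,\mu)$. (It is the Legendre
function $P_{-1/2+i\mu}(1+2t)$, but the proof does not use this.) Infinity is a regular
singular point, with Frobenius solutions $t^{-1/2\pm i\mu}(1+O(1/t))$. Therefore, for fixed
$\mu$,
\begin{equation}\label{decay}
p=O(t^{-1/2}),\quad p'=O(t^{-3/2}),\qquad t\to\infty .
\end{equation}
The products of Wallis and Euler give
\begin{equation}\label{euler}
nc_n=n\Big(\frac{1\cdot3\cdots(2n-1)}{2\cdot4\cdots2n}\Big)^2\,
\prod_{k=0}^{n-1}\Big(1+\frac{\mu^2}{(k+\frac12)^2}\Big)
\longrightarrow\frac{\cosh\pi\mu}{\pi},\quad n\to\infty .
\end{equation}
Finally, Lemma~\ref{lem-red} and \eqref{mu} show that
\begin{equation}\label{phi}
\phi_j(x,\la)=\frac{a_j}x\,p(t_j(x),\mu)=\frac{|a_j|}{\sqrt b}\,(T_jp)(x).
\end{equation}

\section{General case}\label{sec-gen}

Let $E$ be the linear span of the functions $e_n(t)=(1+t)^{-n-1}$, $n\ge0$.
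Differentiating, we find
\begin{equation}\label{Ae}
(n+1)^2e_{n+1}-n(n+1)e_n=Ae_n .
\end{equation}
The proof rests on the fact that \eqref{rec} and \eqref{Ae} have the same coefficients.

Let $X$ be the space of continuous functions $f$ on $[0,\infty)$ such that $(1+t)f(t)$ has
a finite limit at infinity, with the norm $\sup(1+t)|f(t)|$. It is continuously and densely
embedded in $L^2(0,\infty)$. By the Weierstrass theorem in the variable
$1/(1+t)\in[0,1]$, the space $E$ is dense in $X$. By \eqref{decay}, for each $\mu>0$ the
integral
\begin{equation}\label{F}
(\CF f)(\mu)=\int_0^\infty p(t,\mu)f(t)\,dt
\end{equation}
converges absolutely and is a bounded functional of $f\in X$. Integration by parts gives
\begin{equation}\label{parts}
\langle Af,g\rangle=\langle f,Ag\rangle,\qquad \CF Af=\omega\,\CF f,\qquad f,g\in E .
\end{equation}
The boundary terms vanish at $0$ because of the factor $t$, and they are $O(t^{-1/2})$ at
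infinity by \eqref{decay}.

\begin{lemma}\label{lem-mehler}
For $\mu>0$,
\begin{equation}\label{mehler}
\CF e_n=\frac{\pi c_n}{\cosh\pi\mu},\qquad Kp=\frac{p}{\cosh\pi\mu}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ae} and \eqref{parts}, the numbers $\CF e_n$ satisfy \eqref{rec}. Thus
$\CF e_n=c_n\,\CF e_0$. For $n\ge1$ the function $ne_n$ is a probability density, and its
mass on $(\eta,\infty)$ is $(1+\eta)^{-n}$. As $p$ is bounded and continuous,
$n\,\CF e_n\to p(0,\mu)=1$. Comparison with \eqref{euler} gives
$\CF e_0=\pi/\cosh\pi\mu$, which proves the first formula.

For $0\le t<1$ we have $(1+s+t)^{-1}=\sum(-t)^ne_n(s)$, and the partial sums are dominated
by $e_0(s)/(1-t)$. Therefore
\[
(Kp)(t)=\frac1\pi\sum_{n=0}^\infty(-t)^n\,\CF e_n=\frac{p(t,\mu)}{\cosh\pi\mu}.
\]
Both $Kp$ and $p$ are analytic on $(0,\infty)$, so the second formula holds for all
$t\ge0$.
\end{proof}

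Put $dm=2\mu\tanh(\pi\mu)\,d\mu$ on $(0,\infty)$, and write $\langle\cdot,\cdot\rangle_m$
for the inner product in $L^2(dm)$. Then
\begin{equation}\label{int}
\langle\CF e_n,\CF e_0\rangle_m
=\pi^2\int_{-\infty}^\infty c_n(\mu)\,\frac{\mu\sinh\pi\mu}{\cosh^3\pi\mu}\,d\mu
=\frac1{n+1}=\langle e_n,e_0\rangle .
\end{equation}
The first equality follows from \eqref{mehler}. The second is the residue computation of
Section~\ref{sec-int}.

\begin{lemma}\label{lem-unit}
The transform $\CF$ extends from $X$ to a unitary operator $L^2(0,\infty)\to L^2(dm)$, and
\begin{equation}\label{K}
K=\CF^*\frac1{\cosh\pi\mu}\,\CF .
\end{equation}
\end{lemma}

\begin{proof}
Consider the subspace of those $g\in E$ for which
$\langle\CF f,\CF g\rangle_m=\langle f,g\rangle$ for all $f\in E$. It contains $e_0$ by
\eqref{int}. If it contains $g$, then it contains $Ag$, since by \eqref{parts}
\[
\langle\CF f,\CF Ag\rangle_m=\langle\CF Af,\CF g\rangle_m
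=\langle Af,g\rangle=\langle f,Ag\rangle .
\]
By \eqref{Ae} and induction it contains every $e_n$. Thus $\CF|_E$ extends to an isometry
on $L^2(0,\infty)$. The extension agrees with \eqref{F} on $X$, because convergence in $X$
implies both convergence in $L^2$ and pointwise convergence of the integrals \eqref{F}.

Suppose that $h\in L^2(dm)$ is orthogonal to the range. By the Cauchy--Schwarz inequality,
the even function
\[
C(z)=\int_0^\infty\frac{h(\mu)\cos z\mu}{\cosh\pi\mu}\,dm(\mu)
\]
is analytic in the strip $|\operatorname{Im}z|<\pi$. Since $c_n$ is a polynomial of exact
degree $n$ in $\mu^2$, \eqref{mehler} shows that $h$ is orthogonal to every
$\mu^{2n}/\cosh\pi\mu$. So all derivatives of $C$ vanish at $0$, and $C\equiv0$. Uniqueness
for the Fourier transform gives $h=0$. Hence $\CF$ is unitary.

If $f$ is continuous with compact support, then $Kf\in X$. Fubini's theorem, with the
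majorant $|f(s)p(t,\mu)|e_0(t)$, and \eqref{mehler} give
\[
\CF Kf=\int_0^\infty f\,Kp\,ds=\frac{\CF f}{\cosh\pi\mu}.
\]
So \eqref{K} holds on a dense set. It holds on all of $L^2$, because $f_k\to f$ in $L^2$
implies $Kf_k\to Kf$ pointwise.
\end{proof}

It remains to return to the variable $x$. By \eqref{U} and \eqref{phi},
\begin{equation}\label{UF}
U_j=\frac{|a_j|}{\sqrt b}\,\CF\,T_j^{-1}.
\end{equation}
Hence $U_j$ extends to a unitary operator onto $L^2(J,d\rho_j)$, where
$d\rho_j=(b/a_j^2)\,dm$ and, by \eqref{mu}, $dm=\tanh(\pi\mu)\,d\la/|a_1a_2|$. For $h$ with
compact support in the interior of $J$, Fubini's theorem gives
\begin{equation}\label{Ustar}
(U_j^*h)(x)=\int_J\phi_j(x,\la)h(\la)\,d\rho_j(\la).
\end{equation}
As usual, for general square integrable functions the integrals \eqref{U} and
\eqref{Ustar} are limits in the mean. Lemma~\ref{lem-red}, \eqref{K} and \eqref{UF} yield
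\[
U_2\CH_1=-\frac{a_2}{\sqrt b}\,\CF KT_1^{-1}=\frac{a_2}{a_1\cosh\pi\mu}\,U_1 .
\]
We have proved the following theorem.

\begin{theorem}\label{main}
Let $a_1<0<a_2$, let $\mu$ be given by \eqref{mu}, and let
\begin{equation}\label{rho}
d\rho_j(\la)=\frac{\tanh\pi\mu}{a_j^2(a_2-a_1)}\,d\la,\quad\la\in J,\quad j=1,2 .
\end{equation}
Then $U_j:L^2(I_j)\to L^2(J,d\rho_j)$ and $U_j^*:L^2(J,d\rho_j)\to L^2(I_j)$, given by
\eqref{U} and \eqref{Ustar}, are mutually inverse isometries. On all of $L^2(J,d\rho_1)$,
\begin{equation}\label{sigma}
U_2\CH_1U_1^*=\sigma(\la),\qquad \sigma(\la)=\frac{a_2}{a_1}\,\frac1{\cosh\pi\mu}.
\end{equation}
In particular, $\sigma(\la)\sim(2a_2/a_1)\exp\big(-\pi\sqrt{\la/|a_1a_2|}\big)$ as
$\la\to\infty$.
\end{theorem}

\begin{remark}\label{rem-const}\rm
Formula \eqref{sigma} is the asymptotic formula of \cite[Theorem 3.1]{kt16} with the error
term removed and the constant corrected. In the computation of $\nu(\la)$ just before that
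theorem (arXiv version), the product $(|a_1|/a_2^3)^{1/4}(|a_1|^3/a_2)^{1/4}$ is evaluated
as $|a_1|a_2$, whereas it equals $|a_1|/a_2$. This accounts for the extra factor $a_2^2$
printed there.
\end{remark}

\begin{remark}\rm
In \cite[Section 3]{kt16} the bounded solutions are normalized by the approximation
$J_0(2\sqrt\tau)+\tau^{-1/4}O(\epsilon^{1-2\delta/3})$, where
$\tau=\la|x-a_j|/|P'(a_j)|\ge1$. At $\tau=1$ we have $\mu^2t_j=1+O(1/\la)$, so \eqref{p} and
\eqref{phi} give $\phi_j=J_0(2)+O(1/\la)$. Since $J_0(2)\ne0$, any such normalization
differs from ours by a factor $\kappa_j=1+O(\epsilon^{1-2\delta/3})$. This divides
$d\rho_j$ by $\kappa_j^2$ and multiplies $\sigma$ by $\kappa_2/\kappa_1$, which is within
the relative error $O(\epsilon^{1/2-\delta})$ stated in \cite{kt16}.
\end{remark}

\section{Symmetric case}\label{sec-sym}

If $a_2=-a_1=a$, then $1+2t_j(x)=a/|x|$, and Theorem~\ref{main} gives
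\[
\phi_j(x,\la)=\frac a{|x|}\,P_{-1/2+i\mu}\Big(\frac a{|x|}\Big),\qquad
\rho_j'(\la)=\frac{\tanh\pi\mu}{2a^3},\qquad \sigma(\la)=-\frac1{\cosh\pi\mu}.
\]
By uniqueness, $\phi_j$ is the hypergeometric solution of \cite[Section 4]{kt16}, and the
density agrees with the one found there. The multiplier printed there, $a^2/\cosh\pi\mu$,
should be replaced by the one above. Indeed, it would give $\|\CH_1\|=a^2$, whereas the
Hilbert transform on the whole line has norm $1$.

\section{Spectrum of $L$}\label{sec-spec}

The proof above used no self-adjoint realization of $L$. In \cite{kt16}, however, $\rho_j$
is introduced as the spectral measure of the self-adjoint operator $L_j$ in $L^2(I_j)$ given
by $L$ and the boundary condition $Pf'\to0$ at $a_j$. We check that this measure is
\eqref{rho}.

The function $T_je_n$ is a constant multiple of $x^n/(x-a_{3-j})^{n+1}$. It is smooth on the
closure of $I_j$, so it lies in the domain of $L_j$. By Lemma~\ref{lem-red},
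\[
T_j^{-1}L_jT_j=\tfrac18(a_1+a_2)^2+|a_1a_2|\tilde A,
\]
where $\tilde A$ is a self-adjoint extension of $A|_E$. The operator
$B=\CF^*\omega^{-1}\CF$ is bounded and self-adjoint, and $BAg=g$ for $g\in E$ by
\eqref{parts}. Thus, for $f$ in the domain of $\tilde A$,
\[
\langle B\tilde Af,Ag\rangle=\langle\tilde Af,g\rangle=\langle f,Ag\rangle,\quad g\in E .
\]
By \eqref{Ae}, $AE=\operatorname{span}\{e_n:n\ge1\}=e_0E$. This space is dense, since
$u\perp e_0E$ implies $e_0u\perp E$. Hence $B\tilde Af=f$, that is,
$\tilde A\subset B^{-1}$. Both operators are self-adjoint, so they are equal, and
\[
U_jL_jU_j^*=\la .
\]
In particular, the spectrum of $L_j$ is $J$, and it is simple and absolutely continuous.
There are no eigenvalues.

Now let $\tilde\rho$ be any measure on $\mathbb R$ for which \eqref{U} defines a unitary
operator onto $L^2(\mathbb R,d\tilde\rho)$ that turns $L_j$ into multiplication by $\la$.
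This is what it means to be the spectral measure associated with $\phi_j$. For continuous
$f$ with compact support in $I_j$ and any Borel set $S$,
\[
\int_S|U_jf|^2\,d\tilde\rho=\|\mathbf 1_S(L_j)f\|^2=\int_{S\cap J}|U_jf|^2\,d\rho_j .
\]
The function $U_jf$ is continuous on $\mathbb R$, and $f$ can be chosen so that $U_jf$ is
nonzero at any prescribed point. Hence $\tilde\rho=\rho_j$.

\section{Validity of formula \eqref{int}}\label{sec-int}

Put
\[
q(z)=\frac z{n!^2}\prod_{k=-n}^n(z+ik),\qquad G(z)=q(z)\,\frac{\cosh\pi z}{\sinh^3\pi z}.
\]
Near the origin $q(z)=z^2+O(z^4)$. Thus the only singularity of $G$ in the strip
$|\operatorname{Im}z|\le1/2$ is a simple pole at $0$, with residue $\pi^{-3}$. Also, $G$
decays exponentially at both ends of the strip. On the lines $z=\mu\pm i/2$ we have, by
\eqref{p},
\[
q(z)=\big(\mu\pm\tfrac i2\big)\big(\mu\pm i(n+\tfrac12)\big)\,c_n(\mu),\qquad
\frac{\cosh\pi z}{\sinh^3\pi z}=-\frac{\sinh\pi\mu}{\cosh^3\pi\mu}.
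\]
The residue theorem gives
\[
\frac{2\pi i}{\pi^3}
=\int_{-\infty}^\infty\big[G(\mu-\tfrac i2)-G(\mu+\tfrac i2)\big]\,d\mu
=2i(n+1)\int_{-\infty}^\infty c_n(\mu)\,\frac{\mu\sinh\pi\mu}{\cosh^3\pi\mu}\,d\mu ,
\]
which is the second equality in \eqref{int}.

\end{document}
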